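\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\m}{\mathsf m}
\newcommand{\ii}{\mathbf i}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{center}
{\large\bf A short proof of the spectral estimates and of exponential decay of correlations for regular Gibbs measures of contact Anosov flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stoyanov \cite{St2} proved that a contact Anosov flow mixes exponentially with respect to every Gibbs measure whose Pesin sets have exponentially small tails. He derived this from estimates of Dolgopyat type for Ruelle transfer operators. We give a short proof of both results. The temporal distance on a cylinder is compared with one bilinear form by expanding a product of matrices, and Dolgopyat's contraction operators are replaced by an inequality for martingales. Both results are obtained for $C^2$ flows.
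\end{abstract}

\section{Introduction and Results}

\subsection{Introduction}

An Anosov flow neither expands nor contracts along its orbits, so hyperbolicity alone gives no rate of mixing. The rate depends on the temporal distance, which measures how far the strong stable and unstable foliations are from being jointly integrable. After the sub-exponential bounds of Chernov \cite{Ch}, Dolgopyat \cite{D} turned the oscillation of this function into spectral estimates for Ruelle operators when the foliations are $C^1$. For contact flows the foliations are in general only H\"older continuous. The works closest to this one are the following.

\medskip

(a) For the contact volume, exponential mixing is due to Liverani \cite{L} for $C^4$ flows and to Tsujii \cite{T} for $C^3$ flows.

\medskip

(b) Arbitrary Gibbs measures were treated by Dolgopyat \cite{D} for geodesic flows on negatively curved surfaces, by Stoyanov \cite{St1} under assumptions on holonomies and distortion, and by Tsujii and Zhang \cite{TZ} for mixing $C^\infty$ Anosov flows in dimension three.

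\medskip

(c) In any dimension, and with no assumption on holonomies, Stoyanov \cite{St2} proved exponential mixing for $C^5$ contact Anosov flows and \emph{regular} Gibbs measures, defined below. Gou\"ezel and Stoyanov \cite{GSt} give criteria for regularity.

\medskip

(d) Two later preprints drop the regularity of the measure. Stoyanov \cite{St3} states the result for all Gibbs measures of $C^5$ flows, extending the method of \cite{St2} and using lemmas from it. Wu \cite[Theorem C]{W} treats $C^\infty$ flows by a long argument involving polynomial approximation and entropy.

\medskip

Our aim is a short proof of the result in (c) and of the spectral estimate behind it. We keep the hypothesis of regularity, so the statements in (d) are not recovered. We use only standard facts about Anosov flows, Markov families and Ruelle operators, and no lemma from \cite{St2}, \cite{St3} or \cite{W}.

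\subsection{Statement of results}

Let $\phi_t$ be a $C^2$ Anosov flow on a compact connected manifold $M$, preserving a $C^2$ contact form $\omega$. The statements do not depend on the Riemannian metric, which we take to be smooth.

Let $\m$ be an ergodic invariant probability measure with positive Lyapunov exponents $\chi_1<\dots<\chi_d$. On the invariant set of Lyapunov regular points we have the Oseledets splitting $E^u=E^u_1\oplus\dots\oplus E^u_d$, with projections $\Pi_1,\dots,\Pi_d$. For $\ep>0$ and $K\ge1$, the \emph{Pesin set} $P(\ep,K)$ consists of the Lyapunov regular points $z$ such that
\begin{equation}\label{pesin}
\bigl|\log\|d\phi_t\,v\|-\chi_lt\bigr|\le\log K+\ep(|s|+|t|),
\qquad \|\Pi_l(\phi_sz)\|\le Ke^{\ep|s|}
\end{equation}
for all $s,t\in\R$, all $l$ and all unit vectors $v\in E^u_l(\phi_sz)$. The measure $\m$ is \emph{regular} if for all $\ep,\delta>0$ there are $K,C,c>0$ with
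\begin{equation}\label{tails}
\m\bigl\{z:\ \#\{0\le j<n:\ \phi_jz\notin P(\ep,K)\}\ge\delta n\bigr\}\le Ce^{-cn},\qquad n\ge1 .
\end{equation}
The proofs need \eqref{tails} for just one sufficiently small pair $(\ep,\delta)$, specified in Sect.~3. This is also how the hypothesis is used in \cite{St2}; see Theorem 3.2 and Sect.~4.2 there. That paper describes Pesin sets by means of Lyapunov regularity functions, and the Appendix checks that such sets satisfy \eqref{pesin}.

Write $\|\cdot\|_\alpha$ for the norm of the space $C^\alpha(M)$ of $\alpha$-H\"older functions. The main result is Theorem 1.1 of \cite{St2}, with $C^5$ relaxed to $C^2$.

\begin{theorem}\label{mixing}
Let $\phi_t$ be a $C^2$ contact Anosov flow and let $\m$ be the Gibbs measure of a H\"older continuous function on $M$. Assume that $\m$ is regular. Then for every $\alpha>0$ there are $C,c>0$ such that
$$\Bigl|\int A\cdot B\circ\phi_t\,d\m-\int A\,d\m\int B\,d\m\Bigr|\le Ce^{-ct}\|A\|_\alpha\|B\|_\alpha$$
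for all $A,B\in C^\alpha(M)$ and $t\ge0$.
\end{theorem}

Fix a pseudo-Markov family of small size (see Sect.~2). Let $\Sigma$ and $\Sigma^+$ be the corresponding two-sided and one-sided subshifts, $\sigma$ the shift, $\pi:\Sigma\to M$ the coding map and $\tau:\Sigma^+\to(0,1]$ the return time. For $0<\theta<1$ put $D_\theta(x,x')=\theta^k$, where $k$ is the number of initial symbols shared by $x,x'\in\Sigma^+$. Let $\FF_\theta$ be the space of $D_\theta$-Lipschitz functions on $\Sigma^+$.\footnote{The set $\widehat U$ of \cite{St2} is identified with a dense subset of $\Sigma^+$, so this is the space $\FF_\theta(\widehat U)$ used there.} Denote the Lipschitz constant by $|h|_\theta$ and the supremum norm by $\|h\|_0$, and set
$$\|h\|_\theta=\|h\|_0+|h|_\theta,\qquad \|h\|_{\theta,b}=\|h\|_0+\frac{|h|_\theta}{|b|},\qquad
L_fh(x)=\sum_{\sigma x'=x}e^{f(x')}h(x').$$

For real $f\in\FF_\theta$, let $P_f$ be the number for which $f-P_f\tau$ has zero pressure, and let $\mu$ be the equilibrium state of $f-P_f\tau$ on $\Sigma$. Let $\m_f$ be the image under $(y,s)\mapsto\phi_s\pi y$ of the normalized measure $\mu\times ds$ on $\{0\le s<\tau(y)\}$. Every Gibbs measure as in Theorem \ref{mixing} equals $\m_f$ for some $\theta$ and some $f\in\FF_\theta$ (see \cite{BR} and \cite{PP}). The following is Theorem 1.3 of \cite{St2}.

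\begin{theorem}\label{spectral}
Let $\phi_t$ be a $C^2$ contact Anosov flow, and let $\theta\in(0,1)$ be such that $\tau\in\FF_\theta$. Let $f\in\FF_\theta$ be real-valued, with $\m_f$ regular. Then there are $a_0,c,C,T>0$ such that
$$\|L^n_{f-(P_f+a+\ii b)\tau}h\|_{\theta,b}\le Ce^{-cn}\|h\|_{\theta,b}$$
whenever $h\in\FF_\theta$, $|a|\le a_0$, $|b|\ge3$ and $n\ge T\log|b|$.
\end{theorem}

\subsection{Plan of the paper and comments on the proof of Theorem \ref{spectral}}

Sect.~2 collects the standard facts. The proof then has a geometric part and a probabilistic part.

The geometric part is Lemma \ref{main}. Suppose an orbit segment has both ends in a Pesin set, and let $\rho$ be the norm of the backward derivative along it on $E^u_1$. The lemma says that the temporal distance on the corresponding cylinder has size $\rho$, and is H\"older continuous at that scale. The use of such cylinders and of the slowest exponent is Stoyanov's idea \cite{St2}. As he does, following a remark of Liverani, we move to the middle of the segment and apply the area estimate of Katok--Burns \cite{KB} and Liverani \cite{L}. Our simplification is in the passage between the middle and the ends. We write it as a product of perturbed matrices and expand the product (Lemma \ref{product}). No Pesin charts, linearizations or comparisons of cylinder diameters are needed. Lemma \ref{main} is proved in Sect.~8. In Sect.~4 we deduce from it that most sequences contain many \emph{critical} words, on which the temporal distance has size $1/|b|$.

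The probabilistic part occupies Sects.~5 and 6. As in \cite{D}, we prove an $L^2$ estimate by means of majorants. Ours are the smallest ones that lose at most a factor $e^{-\eta}$ at each step, and they need no continuity properties. Where a step does not lose the full factor, a certain martingale is almost constant. Lemma \ref{cancel} shows that this cannot happen at two suitably placed points of a critical cylinder, since the iterate would be smaller in modulus at each point than at the other. This replaces the contraction operators, the invariant cones and the $b$-dependent metric of \cite{St2}. It remains to count the steps with a full loss along a random sequence. Counting favourable steps along orbits also appears, in other forms, in \cite{St2}, \cite{TZ} and \cite{W}.

Sect.~7 derives both theorems. The passage from $L^2$ to uniform bounds and the use of the Laplace transform follow \cite{D} and \cite{Po}. The real parameter $a$ is handled by the three lines theorem.

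\section{Preliminaries}

The letters $C,c,T$ denote positive constants that may change from line to line. They may depend on the flow, the Markov family, $f$ and $\theta$. They never depend on $b$, $n$, $h$, or the points and words under consideration.

\subsection{The flow and its coding}

See \cite{KH} for the basic theory of Anosov flows. The bundles $E^u$ and $E^s$ are $\vartheta$-H\"older for some $\vartheta\in(0,1]$. By invariance, $\omega$ vanishes on $E^u\oplus E^s$, and $d\omega$ vanishes on $E^u\times E^u$ and on $E^s\times E^s$. Hence $d\omega$ pairs $E^u(z)$ with $E^s(z)$ non-degenerately, uniformly in $z$. The flow preserves a volume and is therefore transitive. If $X$ is its generator, $\omega(X)$ is thus a non-zero constant, which we normalize to be $1$.

We use a pseudo-Markov family $R_i=[U_i,S_i]$ of small size with aperiodic transition matrix, as in \cite{D} and \cite{St2}; see \cite{B}, \cite{Ra} and \cite{BR} for the construction. Here $U_i$ and $S_i$ are compact subsets of the local unstable and stable manifolds of a point, each equal to the closure of its interior. The point $[z,z']$ is the intersection of $W^s_\loc(z)$ with the local weak unstable manifold of $z'$.

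All words are admissible. The length of $w$ is $|w|$, and $[w]\subset\Sigma^+$ is its cylinder. A \emph{past} of $x\in\Sigma^+$ is a sequence $p=(\dots,p_{-2},p_{-1})$ with $px\in\Sigma$. We write $p^tx=p_{-t}\dots p_{-1}x\in\Sigma^+$. Birkhoff sums are written as $\tau_n=\sum_{k<n}\tau\circ\sigma^k$, and functions on $\Sigma^+$ are also regarded as functions on $\Sigma$.

The coding maps $\pi:\Sigma\to\bigcup R_i$ and $\pi^+:\Sigma^+\to\bigcup U_i$ are H\"older continuous, and
$$\pi(\sigma y)=\phi_{\tau(y)}\pi(y),\qquad 0<\tau_0\le\tau\le1,$$
where $\tau_0$ denotes the minimum of $\tau$. They respect the product structure. For fixed $x\in[i]$ the points $\pi(px)$ fill $[\pi^+x,S_i]\subset W^s_\loc(\pi^+x)$. For fixed $p$ the points $\pi(px)$, $x\in[i]$, fill a set $[U_i,z]$ with $z\in S_i$.

Let $x,x'$ have the same first symbol and let $p,p'$ be pasts of $x$. Set
\begin{equation}\label{Delta}
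\psi_p(x,x')=\sum_{t\ge1}\bigl(\tau(p^tx')-\tau(p^tx)\bigr),\qquad
\Delta(p,p';x,x')=\psi_p(x,x')-\psi_{p'}(x,x').
\end{equation}
The points $\pi(px)$ and $\pi(px')$ lie on one local weak unstable manifold. Following them backwards shows that $\psi_p$ is their time lag:
\begin{equation}\label{lag}
\phi_{\psi_p(x,x')}\pi(px)\in W^u_\loc(\pi(px')).
\end{equation}
The function $\Delta$ is the \emph{temporal distance}. It is additive, in the sense that
$$\Delta(p,p';x,x'')=\Delta(p,p';x,x')+\Delta(p,p';x',x''),$$
and likewise in the pasts. If $x,x'$ share their first $k+1$ symbols, moving $k$ of them into the pasts leaves $\Delta$ unchanged.

For a word $w$ and integers $s,t\ge0$, let $\Delta_{s,t}(w)$ be the maximum of $|\Delta(p,p';x,x')|$ over all $x,x'\in[w]$ sharing their first $|w|+t$ symbols and all pasts $p,p'$ sharing their last $s$ symbols. The first $s$ terms of the two series in \eqref{Delta} then cancel, so
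\begin{equation}\label{trivial}
\Delta_{s,t}(w)\le C\theta^{s+t}.
\end{equation}

\subsection{Normalized Ruelle operators}

Fix $\theta$ and $f$ as in Theorem \ref{spectral}. The following facts are in \cite[Chapters 2--4]{PP}. The operator $L_{f-P_f\tau}$ fixes a positive function $h_0\in\FF_\theta$. Put
$$g=f-P_f\tau+\log h_0-\log h_0\circ\sigma,\qquad \LL_\zeta=L_{g-\zeta\tau},\qquad\LL=\LL_0 .$$
Then $\LL1=1$. The projection $\nu$ of $\mu$ to $\Sigma^+$ satisfies $\int\LL h\,d\nu=\int h\,d\nu$, and
\begin{equation}\label{RPF}
\Bigl\|\LL^nh-\int h\,d\nu\Bigr\|_\theta\le Ce^{-cn}\|h\|_\theta .
\end{equation}
By the Gibbs property, for each $N$ there is $c_N>0$ with
\begin{equation}\label{Gibbs}
\nu[wq]\ge c_N\,\nu[w]\qquad\text{for every word $wq$ with $|q|=N$.}
\end{equation}
For $|a|\le1$ and $|b|\ge1$ we have the Lasota--Yorke inequalities
\begin{equation}\label{LY}
\|\LL^n_{a+\ii b}h\|_0\le e^{|a|n}\|h\|_0,\qquad
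|\LL^n_{a+\ii b}h|_\theta\le Ce^{|a|n}\bigl(|b|\,\|h\|_0+\theta^n|h|_\theta\bigr).
\end{equation}
The first of these holds for all real $b$. Since $L_{f-(P_f+\zeta)\tau}\,h=h_0\LL_\zeta(h/h_0)$, it suffices to prove Theorem \ref{spectral} for $\LL_{a+\ii b}$.

\section{Lyapunov exponents and products of matrices}

Here we fix a Pesin set and show that the derivative along a segment with both ends in it is stable under perturbations concentrated near the ends.

For $y\in\Sigma$ with $\pi y$ Lyapunov regular, put $z_k=\pi(\sigma^ky)$ and $t_k=\sum_{0\le j<k}\tau(\sigma^jy)$. For $0\le i\le j$ define
$$Q(i,j)=d\phi_{t_i-t_j}:E^u(z_j)\to E^u(z_i),\qquad \rho(i,j)=\bigl\|Q(i,j)|_{E^u_1(z_j)}\bigr\| .$$
By uniform hyperbolicity there are $C_0\ge1$ and $\lambda\in(0,1)$, independent of $y$, with
\begin{equation}\label{uniform}
\rho(i,j+k)\le C_0\lambda^k\rho(i,j),\qquad \rho(i,j)\le C_0\,\rho(i-1,j).
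\end{equation}
We take $\lambda$ so close to $1$ that it also bounds the contraction rate per return on local stable and unstable manifolds, and the H\"older rates of $\pi$ and $\tau$.

Fix an integer $N_0$ with $C_0^2\lambda^{N_0}<1$, and put $\delta_0=1/(4N_0+4)$. Put $\gamma=\vartheta/4$, and fix $\ep>0$ so small that
\begin{equation}\label{eps}
2\ep\le\chi_2-\chi_1\ \ (\text{if }d\ge2),\qquad e^{7\ep}\lambda<1,\qquad
(2+\vartheta)\Bigl(\frac{\chi_1-\ep}2-\frac{3\ep}{\tau_0}\Bigr)\ge(1+\gamma)(\chi_1+\ep).
\end{equation}
Let $K_0$ be such that \eqref{tails} holds for $\m_f$ and $P(\ep,K_0)$ with $\delta=\delta_0\tau_0/2$. Set $K=K_0e^\ep$ and $\PP=\pi^{-1}P(\ep,K)$. Directly from \eqref{pesin},
\begin{equation}\label{slow}
\phi_sP(\ep,K')\subset P(\ep,K'e^{\ep|s|})\qquad(s\in\R,\ K'\ge1).
\end{equation}
So if $\sigma^ky\notin\PP$ and $j=\lfloor t_k\rfloor$, then $\phi_j(\phi_s\pi y)\notin P(\ep,K_0)$ for all $0\le s<\tau_0$. Here $j\le k$, and each $j$ arises from at most $2/\tau_0$ values of $k$. Hence \eqref{tails} gives
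\begin{equation}\label{tails2}
\mu\bigl\{y:\ \#\{0\le k<n:\ \sigma^ky\notin\PP\}\ge\delta_0n\bigr\}\le Ce^{-cn}.
\end{equation}

\begin{lemma}\label{product}
Let $y,\sigma^ny\in\PP$ and $0\le i\le j\le n$, and put $\ell(k)=\min(k,n-k)$. Then $\|Q(i,j)\|\le Ce^{3\ep\ell(j)}\rho(i,j)$. If the linear maps $Q_k:E^u(z_{k+1})\to E^u(z_k)$ satisfy $\|Q_k-Q(k,k+1)\|\le r\lambda^{\ell(k)}$ for $i\le k<j$, then
$$\|Q_i\cdots Q_{j-1}-Q(i,j)\|\le C(e^{Cr}-1)\,e^{3\ep\ell(j)}\rho(i,j).$$
\end{lemma}

\begin{proof}
By \eqref{slow}, $z_k\in P(\ep,\Gamma_k)$ with $\Gamma_k=Ke^{\ep\ell(k)}$. We claim that for all $0\le i\le k\le j\le n$,
\begin{equation}\label{two}
\|Q(i,k)\|\le d\,\Gamma_k^3\,\rho(i,k),\qquad
\rho(i,k)\rho(k,j)\le\Gamma_k^2e^{2\ep\ell(k)}\rho(i,j).
\end{equation}
For the first inequality let $t=t_k-t_i$. On $E^u_l(z_k)$ with $l\ge2$, the norm of $Q(i,k)$ is at most
$$\Gamma_ke^{-(\chi_l-\ep)t}\le\Gamma_ke^{-(\chi_1+\ep)t}\le\Gamma_k^2\rho(i,k).$$
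Since $\|\Pi_l(z_k)\|\le\Gamma_k$ for all $l$, the inequality follows.

For the second, the condition number of $d\phi_t$ on $E^u_1(z_k)$ is at most $\Gamma_k^2e^{2\ep|t|}$. For invertible maps $Y,Z$, the ratio $\|Y\|\|Z\|/\|YZ\|$ is at most the condition number of either factor. Apply this to the restrictions of $Q(i,k)$ and $Q(k,j)$ to $E^u_1$, noting that $\min(t_k-t_i,t_j-t_k)\le\ell(k)$. This proves \eqref{two}, and with it the first assertion.

Now write $Q_k=(I+F_k)Q(k,k+1)$, where $\|F_k\|\le Cr\lambda^{\ell(k)}$. Then $Q_i\cdots Q_{j-1}-Q(i,j)$ is the sum, over the non-empty sets $S=\{k_1<\dots<k_s\}\subset[i,j)$, of the terms
$$Q(i,k_1)F_{k_1}Q(k_1,k_2)F_{k_2}\cdots F_{k_s}Q(k_s,j).$$
By \eqref{two}, such a term has norm at most
$$d\,\Gamma_j^3\rho(i,j)\prod_{k\in S}d\,\Gamma_k^5e^{2\ep\ell(k)}\|F_k\|
\le d\,\Gamma_j^3\rho(i,j)\prod_{k\in S}Cr(e^{7\ep}\lambda)^{\ell(k)} .$$
The sum over $S$ of the last products is $\prod_k\bigl(1+Cr(e^{7\ep}\lambda)^{\ell(k)}\bigr)-1$. It is at most $e^{Cr}-1$, because $e^{7\ep}\lambda<1$ and $\ell$ takes each value at most twice.
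\end{proof}

\section{Non-integrability and critical words}

The contact form enters only through the next lemma, whose proof is given in Sect.~8.

\begin{lemma}\label{main}
There are $C_1\ge1$ and $\beta\in[\theta,1)$ with the following properties. Let $y,\sigma^ny\in\PP$, and put $w=y_0\dots y_n$ and $\rho=\rho(0,n)$.

{\rm(a)} We have $\Delta_{s,t}(w)\le C_1\rho\,\beta^{s+t}$ for all $s,t\ge0$.

{\rm(b)} If $\rho\le1/C_1$, then $\Delta_{0,0}(w)\ge\rho/C_1$.
\end{lemma}

Until the end of Sect.~6, $b$ is a fixed real number with $|b|\ge2$. Put $\kappa=1/(C_0C_1^2)$. We call a word $w$ \emph{critical} if
\begin{equation}\label{critical}
|b|\,\Delta_{s,t}(w)\le\beta^{s+t}\quad\text{for all }s,t\ge0,\qquad\text{and}\qquad |b|\,\Delta_{0,0}(w)\ge\kappa .
\end{equation}

\begin{lemma}\label{many}
There is $T>0$ such that for $n\ge T\log|b|$ the following holds for all $x\in\Sigma^+$ outside a set of $\nu$-measure at most $Ce^{-cn}$. There are at least $n/5$ indices $j<n$ such that $x_i\dots x_j$ is critical for some $i\in[n/4,j]$.
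\end{lemma}

\begin{proof}
The conclusion involves only $x_0,\dots,x_{n-1}$, so it suffices to check it for $y\in\Sigma$ outside the set in \eqref{tails2}. Put $\rho_*=1/(C_1|b|)<1$. For $n/2\le j<n$ let $i(j)$ be the largest $i<j$ with $\rho(i,j)\le\rho_*$. Since $\rho(i,j)\le C_0\lambda^{j-i}$, this index exists and $i(j)\ge n/4$, provided $T$ is large. By maximality and \eqref{uniform},
$$\rho_*/C_0<\rho(i(j),j)\le\rho_* .$$
If both $\sigma^{i(j)}y$ and $\sigma^jy$ lie in $\PP$, Lemma \ref{main} shows that $y_{i(j)}\dots y_j$ is critical.

If $i(j)=i(j+k)$, then \eqref{uniform} gives $\rho_*/C_0<C_0\lambda^k\rho_*$, so $k<N_0$. Thus the map $j\mapsto i(j)$ is at most $N_0$-to-one. It follows that at most $(N_0+1)\delta_0n=n/4$ indices $j$ have an end outside $\PP$. At least $\lfloor n/2\rfloor-n/4\ge n/5$ remain.
\end{proof}

Fix an integer $N$ with $8\beta^N\le\kappa$. It does not depend on $b$.

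\begin{lemma}\label{robust}
Let $w$ be critical.

{\rm(a)} No word $wq$ with $|q|\ge N$ is critical.

{\rm(b)} There are words $wq,wq',ew,e'w$, with $q,q',e,e'$ of length $N$, such that
$$\kappa/2\le|b\,\Delta(p,p';x,x')|\le1$$
whenever $x\in[wq]$, $x'\in[wq']$, the past $p$ ends with $e$, and the past $p'$ ends with $e'$.
\end{lemma}

\begin{proof}
For (a), $|b|\Delta_{0,0}(wq)\le|b|\Delta_{0,N}(w)\le\beta^N<\kappa$. For (b), read off $q,q',e,e'$ from a quadruple at which $\Delta_{0,0}(w)$ is attained. By additivity and \eqref{critical}, moving one of the four arguments within its prescribed set changes $b\Delta$ by at most $\beta^N$. Hence $|b\Delta|\ge\kappa-4\beta^N\ge\kappa/2$. The upper bound is part of \eqref{critical}.
\end{proof}

\section{Majorants and cancellation}

Let $\|h\|_{\theta,b}\le1$ and $h^{(k)}=\LL^k_{\ii b}h$. For a small constant $\eta>0$, define
$$V_0=1,\qquad V_k=\max\bigl\{|h^{(k)}|^2,\ e^{-\eta}\LL V_{k-1}\bigr\},\qquad
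\TT_k=\bigl\{x:\ |h^{(k)}(x)|^2>e^{-\eta}\LL V_{k-1}(x)\bigr\}.$$
By the Cauchy--Schwarz inequality, $|h^{(k)}|^2\le\LL|h^{(k-1)}|^2\le\LL V_{k-1}$. Therefore
\begin{equation}\label{step}
V_k\le\LL V_{k-1}\ \text{ everywhere},\qquad V_k=e^{-\eta}\LL V_{k-1}\ \text{ outside }\TT_k .
\end{equation}
On the other hand, $V_k\ge e^{-\eta t}\LL^tV_{k-t}$ everywhere, and $V_k=|h^{(k)}|^2$ on $\TT_k$. So for $x\in\TT_k$,
\begin{equation}\label{tight}
\LL^t|h^{(k-t)}|^2(x)\le e^{\eta t}|h^{(k)}(x)|^2\quad(0\le t\le k),\qquad |h^{(k)}(x)|^2\ge e^{-\eta k}.
\end{equation}

\begin{lemma}\label{cancel}
There are $\eta,T>0$, independent of $b$ and $h$, with the following property. For every $k\ge T\log|b|$, every critical word $w$ has an extension $wq$ with $|q|=N$ and $[wq]\cap\TT_k=\emptyset$.
\end{lemma}

\begin{proof}
Take $q,q'$ from Lemma \ref{robust}(b), and let $x\in[wq]$ and $x'\in[wq']$. We will show that
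\begin{equation}\label{smaller}
x\in\TT_k\quad\Longrightarrow\quad|h^{(k)}(x')|<|h^{(k)}(x)| .
\end{equation}
The same argument applies with $x$ and $x'$ interchanged. Thus $\TT_k$ cannot meet both $[wq]$ and $[wq']$, which proves the lemma.

Let $x\in\TT_k$. Choose a past $p$ of $x$ at random, giving its last $t$ symbols the probability $e^{g_t(p^tx)}$. These probabilities are consistent because $\LL1=1$. Write $\E$ for the expectation, and $\E_t$ for the conditional expectation given the last $t$ symbols. Since $h^{(j+1)}=\LL_{\ii b}h^{(j)}$, the sequence
$$Z_t(p)=e^{-\ii b\tau_t(p^tx)}\,h^{(k-t)}(p^tx)\quad(1\le t\le k),\qquad Z_0=h^{(k)}(x),$$
is a martingale. By \eqref{tight}, $\E|Z_t|^2\le e^{\eta t}|Z_0|^2$. Hence
\begin{equation}\label{increments}
\E|Z_{t+1}-Z_t|^2=\E|Z_{t+1}|^2-\E|Z_t|^2\le(e^{\eta(t+1)}-1)|Z_0|^2 .
\end{equation}

To pass from $x$ to $x'$, put $G=g-\ii b\tau$ and
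$$\Theta(p)=\exp\sum_{t\ge1}\bigl(G(p^tx')-G(p^tx)\bigr).$$
Let $\Theta_k$ be the same expression with the sum stopped at $t=k$. By the definition of $\LL_{\ii b}$,
$$h^{(k)}(x')=\E\bigl[\Theta_k\,e^{-\ii b\tau_k(p^kx)}\,h(p^kx')\bigr].$$
We have $C^{-1}\le|\Theta|\le C$. Both $|\Theta-\Theta_k|$ and $|h(p^kx')-h(p^kx)|$ are at most $C|b|\theta^k$. Consequently
\begin{equation}\label{transfer}
h^{(k)}(x')=\E[Z_k\Theta]+O(|b|\theta^k).
\end{equation}

The argument of $\Theta(p)/\Theta(p')$ is $-b\Delta(p,p';x,x')$. This has two consequences.

First, $\E|\Theta|=\lim_j\E|\Theta_j|=\lim_j\LL^j1(x')=1$. Taking two independent pasts $p,p'$, we get
$$1-|\E\Theta|^2=\E\Bigl[|\Theta(p)|\,|\Theta(p')|\bigl(1-\cos b\Delta(p,p';x,x')\bigr)\Bigr].$$
With probability at least $e^{-2N\|g\|_0}$ the two pasts end as in Lemma \ref{robust}(b), and then the cosine is at most $\cos(\kappa/2)$. So $|\E\Theta|\le1-c_1$ for a constant $c_1>0$ that does not depend on $\eta$.

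Second, suppose $p,p'$ share their last $t$ symbols. The arguments of $\Theta(p)$ and $\Theta(p')$ differ by at most $\beta^t$, by \eqref{critical}, and their moduli differ by at most $C\theta^t$. Hence $|\Theta-\E_t\Theta|\le C\beta^t$. Assume that $e^\eta\le1/\beta$. The martingale property and \eqref{increments} give
\begin{align*}
\bigl|\E[Z_k\Theta]-Z_0\,\E\Theta\bigr|
&=\Bigl|\sum_{t=0}^{k-1}\E\bigl[(Z_{t+1}-Z_t)(\Theta-\E_t\Theta)\bigr]\Bigr|\\
&\le C|Z_0|\sum_{t\ge0}\beta^t\bigl(\eta(t+1)e^{\eta(t+1)}\bigr)^{1/2}\le C\sqrt\eta\,|Z_0| ,
\end{align*}
with $C$ independent of $\eta$.

Insert these two estimates in \eqref{transfer}. Since $|Z_0|\ge e^{-\eta k/2}$ and $\theta e^{\eta/2}\le\beta^{1/2}$, we obtain
$$|h^{(k)}(x')|\le\bigl(1-c_1+C\sqrt\eta+C|b|\beta^{k/2}\bigr)\,|h^{(k)}(x)| .$$
The bracket is less than $1$ if $\eta$ is small and $T$ is large. As $h^{(k)}(x)\ne0$, this proves \eqref{smaller}.
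\end{proof}

\section{$L^2$ contraction estimates}

We now combine Lemmas \ref{many} and \ref{cancel}, with $\eta$ fixed as in the latter.

\begin{lemma}\label{L2}
There is $T>0$ such that $\int|\LL^n_{\ii b}h|^2\,d\nu\le Ce^{-cn}$ whenever $|b|\ge2$, $\|h\|_{\theta,b}\le1$ and $n\ge T\log|b|$.
\end{lemma}

\begin{proof}
Let $D_n(x)=\#\{1\le k\le n:\ \sigma^kx\notin\TT_k\}$. Induction using \eqref{step} gives $V_n\le\LL^n(e^{-\eta D_n})$. Hence
\begin{equation}\label{count}
\int|h^{(n)}|^2\,d\nu\le\int e^{-\eta D_n}\,d\nu .
\end{equation}
Take $T$ so large that Lemma \ref{many} applies to $n$, and Lemma \ref{cancel} applies to all $k\ge n/4$. For each such $k$ and each critical $w$, fix a word $q(w,k)$ given by Lemma \ref{cancel}.

Read $x$ from left to right. Call $j<n$ an \emph{end} if $x_i\dots x_j$ is critical for some $i\in[n/4,j]$. Let $j_1$ be the first end, and let $j_{r+1}$ be the first end with $j_{r+1}\ge j_r+N$. Let $i_r$ be the least $i\ge n/4$ for which $x_i\dots x_{j_r}$ is critical, and call this word $w_r$. The indices $i_r$ are distinct, by Lemma \ref{robust}(a). Say that the $r$-th trial \emph{succeeds} if the $N$ symbols after $x_{j_r}$ spell $q(w_r,i_r)$. In that case $\sigma^{i_r}x\notin\TT_{i_r}$. So $D_n$ is at least the number of successes.

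Let $\Omega_r$ be the set where $j_r$ exists, and let $S_r$ be the number of successes in the first $r$ trials. Put $\Omega_0=\Sigma^+$ and $S_0=0$. For $r\ge1$ the set $\Omega_r$ is a disjoint union of cylinders $[x_0\dots x_{j_r}]$. On each of them $S_{r-1}$, $i_r$ and $w_r$ are constant, and by \eqref{Gibbs} the $r$-th trial succeeds with conditional probability at least $c_N$. Therefore
$$\int_{\Omega_r}e^{-\eta S_r}\,d\nu\le\bigl(1-c_N(1-e^{-\eta})\bigr)\int_{\Omega_{r-1}}e^{-\eta S_{r-1}}\,d\nu .$$
Take $r=\lfloor n/(5N)\rfloor$. By iteration, the contribution of $\Omega_r$ to the right side of \eqref{count} is at most $Ce^{-cn}$. By Lemma \ref{many}, the complement of $\Omega_r$ has measure at most $Ce^{-cn}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $|b|\ge2$ and $\|h\|_{\theta,b}\le1$. By \eqref{LY}, the function $|h^{(n)}|$ has norm at most $C|b|$ in $\FF_\theta$. So \eqref{RPF} gives
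$$|h^{(2n)}|\le\LL^n|h^{(n)}|\le\int|h^{(n)}|\,d\nu+C|b|e^{-cn}.$$
The norm $\|h^{(n)}\|_0$ is non-increasing in $n$. Using Lemma \ref{L2} and enlarging $T$, we obtain
\begin{equation}\label{sup}
\|\LL^n_{\ii b}h\|_0\le Ce^{-cn}\|h\|_{\theta,b},\qquad|b|\ge2,\quad n\ge T\log|b| .
\end{equation}

Next let $|b|\ge3$, $\|h\|_{\theta,b}\le1$ and $n\ge2T\log|b|$. For $x\in\Sigma^+$ consider the entire function
$$F(\zeta)=e^{n(\zeta-\ii b)^2}\,\LL_\zeta^nh(x).$$
It is bounded by $e^{2n}$ in the strip $|\mathrm{Re}\,\zeta|\le1$. On the imaginary axis it is bounded by $Ce^{-cn}$: use \eqref{sup} where $|\zeta-\ii b|\le1$, and the Gaussian factor elsewhere. Hadamard's three lines theorem gives
$$|\LL^n_{a+\ii b}h(x)|\le|F(a+\ii b)|\le Ce^{-cn(1-|a|)+2n|a|},\qquad|a|\le1 .$$
So, with new constants, \eqref{sup} holds for $\LL_{a+\ii b}$ when $|b|\ge3$ and $|a|\le a_0$, for some $a_0>0$.

Finally write $n=n_1+n_2$ with $n_1=\lfloor n/2\rfloor$, and put $H=\LL^{n_1}_{a+\ii b}h$. For $n\ge T\log|b|$ with $T$ large, the bound just proved and \eqref{LY} give
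$$\|\LL^n_{a+\ii b}h\|_{\theta,b}\le Ce^{|a|n_2}\bigl(\|H\|_0+\theta^{n_2}\|H\|_{\theta,b}\bigr)\le Ce^{|a|n}\bigl(e^{-cn_1}+\theta^{n_2}\bigr).$$
Decreasing $a_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
Constants may now depend on $\alpha$. We may assume that $\alpha\le1$, that $\|A\|_\alpha,\|B\|_\alpha\le1$, and that $\int A\,d\m=0$. Write $\m=\m_f$. Take $\theta$ so close to $1$ that $f,\tau\in\FF_\theta$ and $d(\pi^+x,\pi^+x')^\alpha\le CD_\theta(x,x')$. Put $\bar\tau=\int\tau\,d\nu$ and $\CC(t)=\int A\cdot B\circ\phi_t\,d\m$.

\medskip\noindent
\emph{Step 1. The resolvent.} By \cite[Theorem 4.5]{PP}, the spectral radius of $\LL_\zeta$ on $\FF_\theta$ is less than $1$ if $\mathrm{Re}\,\zeta>0$. The same holds for $\zeta=\ii b$, unless $\LL_{\ii b}h=\varsigma h$ for some $h\neq0$ and $|\varsigma|=1$. In that case $|h|\le\LL^n|h|\to\int|h|\,d\nu$, so $|h|$ is constant. Strict convexity of the disc then gives $e^{-\ii b\tau}h=\varsigma\,h\circ\sigma$. Hence $\LL_{\ii kb}h^k=\varsigma^kh^k$ for all $k\ge1$, and Theorem \ref{spectral} forces $b=0$.

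Near $\zeta=0$, by \eqref{RPF} and analytic perturbation theory, $\LL_\zeta$ has a simple eigenvalue $1-\bar\tau\zeta+O(\zeta^2)$, and the rest of its spectrum stays away from $1$. For $|\mathrm{Im}\,\zeta|\ge3$ we can sum the Neumann series using Theorem \ref{spectral} and \eqref{LY}. By compactness of the remaining range, there are $a_1,k_1>0$ with the following properties. The resolvent $(I-\LL_\zeta)^{-1}$ is holomorphic on a neighbourhood of $\{\mathrm{Re}\,\zeta\ge-a_1\}$, except for a simple pole at $0$ with residue $h\mapsto\bar\tau^{-1}\int h\,d\nu$. Its norm is at most $C|\zeta|^{k_1}$ when $|\mathrm{Re}\,\zeta|\le a_1$ and $|\mathrm{Im}\,\zeta|\ge3$.

\medskip\noindent
\emph{Step 2. Removing the past.} Let $\Phi_t$ be the suspension semiflow on $\{(x,s):x\in\Sigma^+,\ 0\le s<\tau(x)\}$, with invariant measure $\bar\nu=\nu\times ds/\bar\tau$. For $r\ge0$ put
$$A_r(x,s)=A(\phi_{r+s}\pi^+x)-\bar A_r,\qquad B_r(x,s)=B(\phi_{r+s}\pi^+x),$$
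where the constant $\bar A_r$ is chosen so that $\int A_r\,d\bar\nu=0$. Since $\pi(px)\in W^s_\loc(\pi^+x)$, replacing $\pi^+x$ by $\pi(px)$ changes these functions by $O(e^{-cr})$. The invariance of $\m$ therefore gives $\bar A_r=O(e^{-cr})$ and
\begin{equation}\label{approx}
\CC_r(t):=\int A_r\cdot B_r\circ\Phi_t\,d\bar\nu=\CC(t)+O(e^{-cr})\qquad\text{uniformly in }t\ge0 .
\end{equation}

\medskip\noindent
\emph{Step 3. The Laplace transform.} Set
$$A^\zeta(x)=\int_0^{\tau(x)}e^{\zeta s}A_r(x,s)\,ds,\qquad B^\zeta(x)=\int_0^{\tau(x)}e^{-\zeta s}B_r(x,s)\,ds .$$
These are entire in $\zeta$ with values in $\FF_\theta$, and their norms are at most $Ce^{Cr}$ for $|\mathrm{Re}\,\zeta|\le a_1$. Splitting time according to the number of returns gives, for $\mathrm{Re}\,\zeta>0$,
$$\bar\tau\int_0^\infty e^{-\zeta t}\CC_r(t)\,dt=J(\zeta)+\sum_{n\ge1}\int B^\zeta\,\LL_\zeta^nA^\zeta\,d\nu ,$$
where
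$$J(\zeta)=\int\!\!\iint_{0\le s\le s'<\tau(x)}e^{-\zeta(s'-s)}A_r(x,s)B_r(x,s')\,ds\,ds'\,d\nu(x)$$
is entire and bounded on vertical strips. Since $\int A^0\,d\nu=0$, the pole in Step 1 does not contribute. The Laplace transform thus extends holomorphically to $\mathrm{Re}\,\zeta\ge-a_1$, and it is bounded by $Ce^{Cr}(1+|\zeta|)^{k_1}$ for $|\mathrm{Re}\,\zeta|\le a_1$.

Fix a smooth probability density $\varphi$ supported in $[0,1]$, and put $\varphi_r(s)=e^r\varphi(e^rs)$. In the same strip, the Laplace transform of $\varphi_r$ is bounded by $Ce^{Cr}(1+|\zeta|)^{-k_1-2}$. Extend $\CC_r$ by zero to $t<0$. Laplace inversion along $\mathrm{Re}\,\zeta=-a_1$ gives
$$|\CC_r*\varphi_r(t)|\le Ce^{C_2r-a_1t}$$
for some constant $C_2>0$. The function $\CC$ is $\alpha$-H\"older, so \eqref{approx} yields $|\CC(t)-\CC_r*\varphi_r(t)|\le Ce^{-cr}$ for $t\ge1$. Taking $r=a_1t/(2C_2)$ proves the theorem.
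\end{proof}

\section{Temporal distance on cylinders}

This section contains the proof of Lemma \ref{main}. It uses only Sects.~2 and 3.

\subsection{Coordinates and the area estimate}

The \emph{coordinate at $z$} of a point $\xi\in W^u_\loc(z)$ is the $E^u(z)$-component of $\exp_z^{-1}\xi$ in the Anosov splitting. Coordinates on $W^s_\loc(z)$ are defined in the same way. These charts are uniformly bi-Lipschitz.

Let $y=p^\circ x^\circ\in\Sigma$, with past $p^\circ$ and future $x^\circ$. For $x\in[y_0]$ and a past $p$ of $x^\circ$, put
$$\xi^u_y(x)=\phi_{\psi_{p^\circ}(x,x^\circ)}\pi(p^\circ x)\in W^u_\loc(\pi y),\qquad
\xi^s_y(p)=\pi(px^\circ)\in W^s_\loc(\pi y).$$
Let $u_y(x)$ and $v_y(p)$ be the coordinates of these points at $\pi y$. From the definitions,
\begin{equation}\label{equivariance}
\phi_{\tau(y)}\xi^u_y(x)=\xi^u_{\sigma y}(\sigma x)\ \ \text{if }x_1=y_1,\qquad
\phi_{\tau(y)}\xi^s_y(p)=\xi^s_{\sigma y}(py_0).
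\end{equation}

We need one fact about the shape of the rectangles:
\begin{quote}
$(*)$ For each $r>0$ there is $r'>0$ such that, for every $y$, the ranges of $u_y$ and $v_y$ each contain a closed ball of radius $r'$ lying within distance $r$ of the origin.
\end{quote}
Indeed, $U_i$ is compact and is the closure of its interior. So a neighbourhood of given radius of any of its points contains a ball of uniform radius inside $U_i$. The same holds for $S_i$. The ranges of $\xi^u_y$ and $\xi^s_y$ contain $\pi y$ and are the images of $U_{y_0}$ and $S_{y_0}$ under local holonomies. These holonomies and their inverses are equicontinuous, which gives $(*)$.

The next estimate goes back to \cite{KB} and is a weak form of \cite[Lemma B.7]{L}. We include the proof.

\begin{lemma}\label{area}
With $u=u_y(x)$ and $v=v_y(p)$, we have
$$|\Delta(p,p^\circ;x,x^\circ)-d\omega(u,v)|\le C(\|u\|+\|v\|)^{2+\vartheta}.$$
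\end{lemma}

\begin{proof}
Write $z=\pi y$, $r=\|u\|+\|v\|$, $\Delta=\Delta(p,p^\circ;x,x^\circ)$ and $\xi=\phi_{\psi_{p^\circ}(x,x^\circ)}\pi(px)$. By \eqref{lag} there is a loop
$$z\to\xi^u_y(x)\to\xi\to\phi_\Delta\xi\to\xi^s_y(p)\to z$$
whose sides lie, in this order, in a local unstable leaf, a stable leaf, an orbit, an unstable leaf and a stable leaf. The integral of $\omega$ around the loop is $\Delta$. By uniform transversality, its vertices are within $O(r)$ of $z$.

Work in the chart $\exp_z^{-1}$. Within $O(r)$ of the origin, the leaves are graphs of slope $O(r^\vartheta)$ over $E^u(z)$ or $E^s(z)$. Choose the sides in the leaves to be graphs over straight segments. Up to errors $O(r^{1+\vartheta})$, the five sides are then straight, with displacements
$$u,\quad v',\quad\Delta X(z),\quad-u',\quad-v$$
for some $u'\in E^u(z)$ and $v'\in E^s(z)$. Since the loop closes, $u'-u$, $v'-v$ and $\Delta$ are all $O(r^{1+\vartheta})$.

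Hence the loop and the boundary of the parallelogram spanned by $u,v$ can be parametrized on $[0,1]$ with speed $O(r)$, staying within $O(r^{1+\vartheta})$ of each other. The linear homotopy between them has area $O(r^{2+\vartheta})$. As $d\omega$ is $C^1$, its integral over the parallelogram is $d\omega_z(u,v)+O(r^3)$. Stokes' theorem completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{main}}

Let $y=p^\circ x^\circ$, $n$, $w$ and $\rho$ be as in the lemma. Take $x,x'\in[w]$ and pasts $p,p'$. For $0\le k\le n$, let $u_k$ and $v_k$ be the coordinates at $z_k$ of $\phi_{t_k}\xi^u_y(x)$ and $\phi_{t_k}\xi^s_y(p)$. These points lie in the local leaves of $z_k$, by \eqref{equivariance}. Define $u_k'$ and $v_k'$ in the same way from $x'$ and $p'$. Put
$$r=\max\{\|u_n\|,\|u_n'\|,\|v_0\|,\|v_0'\|\}\le C,\qquad \bar u=u_n-u_n',\qquad\bar v=v_0-v_0' .$$
Both parts of the lemma will follow from the estimate
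\begin{equation}\label{bilinear}
\bigl|\Delta(p,p';x,x')-d\omega\bigl(Q(0,n)\bar u,\bar v\bigr)\bigr|\le Cr\rho\,\|\bar u\|\,\|\bar v\|+C\rho^{1+\gamma}.
\end{equation}

\medskip\noindent
\emph{Step 1. Linear equations for the differences.} By uniform hyperbolicity,
$$\|u_k\|,\|u_k'\|\le Cr\lambda^{n-k},\qquad\|v_k\|,\|v_k'\|\le Cr\lambda^k .$$
The map $\exp_{z_k}^{-1}\circ\,\phi_{t_k-t_{k+1}}\circ\exp_{z_{k+1}}$ fixes the origin and has uniformly bounded second derivatives. Its derivative at the origin preserves the Anosov splitting. Taylor's formula gives
$$\|u_k-u_k'-Q(k,k+1)(u_{k+1}-u_{k+1}')\|\le Cr\lambda^{n-k}\|u_{k+1}-u_{k+1}'\| .$$
Adding to $Q(k,k+1)$ a map of rank at most one, we obtain a linear map $Q^u_k$ with
$$u_k-u_k'=Q^u_k(u_{k+1}-u_{k+1}'),\qquad\|Q^u_k-Q(k,k+1)\|\le Cr\lambda^{n-k}.$$
In the same way, $v_{k+1}-v_{k+1}'$ is the image of $v_k-v_k'$ under a linear map within $Cr\lambda^k$ of $d\phi_{t_{k+1}-t_k}|_{E^s(z_k)}$. Let $Q^s_k:E^u(z_{k+1})\to E^u(z_k)$ be the transpose of this linear map for the pairing $d\omega$. Since $d\omega$ is invariant, the transpose of $d\phi_{t_{k+1}-t_k}|_{E^s(z_k)}$ is $Q(k,k+1)$. Thus
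$$d\omega(\,\cdot\,,v_{k+1}-v_{k+1}')=d\omega(Q^s_k\,\cdot\,,v_k-v_k'),\qquad\|Q^s_k-Q(k,k+1)\|\le Cr\lambda^k .$$
Both perturbations are at most $Cr\lambda^{\ell(k)}$, so Lemma \ref{product} applies to them.

\medskip\noindent
\emph{Step 2. The middle of the segment.} Choose $m$ with $|t_m-t_n/2|\le1$. By Step 1,
$$d\omega(u_m-u_m',v_m-v_m')=d\omega\bigl(Q^s_0\cdots Q^s_{m-1}Q^u_m\cdots Q^u_{n-1}\bar u,\ \bar v\bigr).$$
Lemma \ref{product}, with $i=0$ and $j=n$, shows that
\begin{equation}\label{ends}
\bigl|d\omega(u_m-u_m',v_m-v_m')-d\omega\bigl(Q(0,n)\bar u,\bar v\bigr)\bigr|\le Cr\rho\,\|\bar u\|\,\|\bar v\| .
\end{equation}

To bound $u_m$ and $v_m$ themselves, apply Step 1 with $x^\circ,p^\circ$ in place of $x',p'$. The primed coordinates then vanish. Lemma \ref{product} on $[m,n]$ and on $[0,m]$ gives
$$\|u_m\|\le C\rho(m,n),\qquad\|v_m\|\le Ce^{3\ep n}\rho(0,m).$$
Since $z_0,z_n\in P(\ep,K)$, both $\rho(0,m)$ and $\rho(m,n)$ are at most $Ce^{-(\chi_1-\ep)t_n/2}$, while $\rho\ge K^{-1}e^{-(\chi_1+\ep)t_n}$. Also $n\le t_n/\tau_0$. The last condition in \eqref{eps} therefore gives
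$$(\|u_m\|+\|v_m\|)^{2+\vartheta}\le C\rho^{1+\gamma}.$$
Now apply Lemma \ref{area} at $\sigma^my$. Moving $y_0\dots y_{m-1}$ into the pasts does not change $\Delta$, so
$$\Delta(p,p^\circ;x,x^\circ)=d\omega(u_m,v_m)+O(\rho^{1+\gamma}).$$
The same holds for the pairs $(p',x)$, $(p,x')$ and $(p',x')$. By additivity, the alternating sum of these four relations is
$$\Delta(p,p';x,x')=d\omega(u_m-u_m',v_m-v_m')+O(\rho^{1+\gamma}).$$
Together with \eqref{ends}, this proves \eqref{bilinear}.

\medskip\noindent
\emph{Step 3. Proof of {\rm(a)}.} Suppose $x,x'$ share their first $|w|+t$ symbols and $p,p'$ share their last $s$ symbols. Then $\|\bar u\|\le C\lambda^t$ and $\|\bar v\|\le C\lambda^s$. Lemma \ref{product} gives $\|Q(0,n)\|\le C\rho$. Combining \eqref{bilinear} with \eqref{trivial}, we get
$$\Delta_{s,t}(w)\le C\rho\lambda^{s+t}+C\min\{\rho^{1+\gamma},\theta^{s+t}\}
\le C\rho\bigl(\lambda^{s+t}+\theta^{\gamma(s+t)/(1+\gamma)}\bigr).$$
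So (a) holds with $\beta=\max\{\lambda,\theta^{\gamma/(1+\gamma)}\}$.

\medskip\noindent
\emph{Step 4. Proof of {\rm(b)}.} Choose a unit vector $e^u\in E^u_1(z_n)$ with $\|Q(0,n)e^u\|=\rho$. By uniform non-degeneracy there is a unit vector $e^s\in E^s(z_0)$ with $d\omega(Q(0,n)e^u,e^s)\ge c_2\rho$, where $c_2>0$ depends only on the flow.

Let $r_0>0$, and let $r'$ correspond to $r_0$ as in $(*)$. As $x$ runs over $[w]$, the sequence $\sigma^nx$ runs over all of $[y_n]$. By $(*)$, applied at $\sigma^ny$ and at $y$, we can choose $x,x',p,p'$ so that $r\le r_0$, $\bar u=r'e^u$ and $\bar v=r'e^s$. Then \eqref{bilinear} gives
$$\Delta_{0,0}(w)\ge(c_2-Cr_0)(r')^2\rho-C\rho^{1+\gamma}.$$
Fix $r_0$ with $Cr_0\le c_2/2$, which also fixes $r'$. If $\rho$ is below a suitable constant, the right side is at least $c_2(r')^2\rho/4$. Thus (a) and (b) both hold once $C_1$ is large enough. \qed

\section{Appendix: Pesin sets given by regularity functions}

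In \cite{St2} a Pesin set is a set on which a Lyapunov $\ep$-regularity function $R\ge1$ is bounded. In their usual two-sided form, the defining properties of $R$ are
$$R(z)^{-1}e^{(\chi_l-\ep)n}\le\|d\phi_nv\|\le R(z)e^{(\chi_l+\ep)n},\qquad e^{-\ep}\le R(\phi_1z)/R(z)\le e^\ep,$$
for unit vectors $v\in E^u_l(z)$ and integers $n\ge0$. We check that, for small $\ep$, such a set lies in $P(k_2\ep,K)$ for some $K$, where $k_2$ depends only on the flow and the exponents. A tail estimate for it therefore implies \eqref{tails}, with $k_2\ep$ in place of $\ep$.

For integer $s,t$, the first inequality in \eqref{pesin} holds with $2\ep$ in place of $\ep$: apply the bounds above at $\phi_sz$ if $t\ge0$, and at $\phi_{s+t}z$ if $t<0$. Passing to real times only changes $K$.

For the second inequality it is enough to bound the projections $\Pi_l$ by a fixed power of $2R$. We show by induction on $l$ that if $v=v_1+\dots+v_l$ with $v_i\in E^u_i$, then $\sum_i\|v_i\|\le H_l\|v\|$, where $H_l$ is such a power. Take $H_1=1$. For $l\ge2$ put $\Lambda=\sup\|d\phi_1\|$. Then
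$$\Lambda^n\|v\|\ge R^{-1}e^{(\chi_l-\ep)n}\|v_l\|-Re^{(\chi_{l-1}+\ep)n}H_{l-1}(\|v\|+\|v_l\|).$$
Assume $4\ep\le\chi_l-\chi_{l-1}$, and take the least $n$ with $e^{(\chi_l-\chi_{l-1})n/2}\ge2R^2H_{l-1}$. The second coefficient on the right is then at most half the first. Hence $\|v_l\|\le(1+2R\Lambda^n)\|v\|$, and $\Lambda^n$ is at most a fixed power of $2R$. Since $\sum_{i<l}\|v_i\|\le H_{l-1}(\|v\|+\|v_l\|)$, this completes the induction.

\end{document}
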